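\documentclass{birkjour}
\usepackage[noadjust]{cite}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{comment}[thm]{Comment}
\numberwithin{equation}{section}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Positive Toda solutions and simultaneous approximation]
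{Positive solutions of multidimensional\\ Toda equations and convergence\\
of simultaneous Pad\'{e} approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hermite--Pad\'e determinants of $m$ power series solve the Hirota system
with the Paszkowski constraint, a multidimensional form of the discrete-time
Toda equation. We find all positive solutions of these equations in the
orthant. They come from the systems whose consecutive ratios are non-rational
P\'olya frequency series. Every such system is perfect. We prove that its
simultaneous Pad\'e approximants converge, with an explicit rate, for arbitrary
interpolation nodes in a compact part of the interval around the origin which
is free of zeros and poles. This extends the Arms--Edrei theorem both to
several series and to multipoint approximants. We also determine all compactly
supported measures without atoms whose multiple orthogonal polynomials give
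global positive solutions of the multidimensional Toda hierarchy.
\end{abstract}

\maketitle

\section{Introduction}
In the Toda lattice~\cite{Toda} the interaction terms are exponentials of real
displacements, so the solutions with a mechanical meaning are the positive
ones. Positivity ties the lattice to self-adjoint Jacobi matrices and to their
spectral measures~\cite{Moser}. The discrete-time equation~\cite{Hirota-2dT},
read as the Frobenius identity between the determinants of a Pad\'e table, has
its own theory of positivity. There the role of measures is taken by P\'olya
frequency series~\cite{ASW,Edrei,Thoma}, see also~\cite{Rietsch,CHR} for recent
developments.

Both equations have multidimensional versions, reviewed by
Doliwa~\cite{Doliwa-rev}. The Hermite--Pad\'e determinants of several series
satisfy the Hirota system~\cite{Hirota} together with a constraint due to
Paszkowski~\cite{Paszkowski,Doliwa-Siemaszko}. Multiple orthogonal polynomials
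lead to the same equations and to their continuous-time analog~\cite{ADMV}.
In these works perfectness of the system~\cite{Mahler} is a hypothesis. The
correspondence does not say which solutions are positive, which of them stay
regular under the flows, or whether the associated approximants converge.

In this paper we answer these three questions for the positive part of the
theory.
\begin{enumerate}
\item Theorem~\ref{th:class} lists all positive solutions of the
multidimensional discrete Toda equations in the orthant. They are the tables of
the systems $(f_1,\dots,f_m)$ in which every ratio $f_{k+1}/f_k$ is a
non-rational P\'olya frequency series. We call such systems P\'olya chains.
They form an infinite-dimensional family of perfect systems, which contains
Hermite's exponentials~\cite{Hermite} with real exponents.
\item Theorem~\ref{th:conv}, our main result, gives the asymptotics of the
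simultaneous Pad\'e polynomials of every P\'olya chain on compact subsets of
the plane, with an error bound. It allows distinct real interpolation nodes,
and only the first and the last component of the multi-index have to grow.
\item Theorem~\ref{th:measures} describes the compactly supported measures
without atoms for which the multidimensional Toda hierarchy has a global
positive solution. Each pair of neighbouring measures either is of Angelesco
type or has a P\'olya frequency series as its relative density.
\end{enumerate}

Let us compare this with the closest earlier results. Arms and
Edrei~\cite{ArmsEdrei} proved convergence of the Pad\'e numerators and
denominators of one P\'olya frequency series, which is the case $m=2$ with all
nodes at the origin. For several series, convergence for exponentials is due to
Aptekarev~\cite{Aptekarev-exp}, see also~\cite{Starovoitov} for confluent
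hypergeometric functions. Interpolation of $e^x$ at bounded real nodes was
treated by Baratchart, Saff and Wielonsky~\cite{BSW}. Recently Denisov and
Yattselev~\cite{DY} pointed out that convergence of multipoint Pad\'e
approximants is known for P\'olya frequency series with finitely many zeros
and poles, and that no such result was available for an arbitrary series. The
case $m=2$ of Theorem~\ref{th:conv} supplies it, for nodes in a compact
interval between the nearest zero and the nearest pole. Positivity of the
recurrence coefficients of Angelesco systems underlies the theory of
self-adjoint Jacobi matrices on trees~\cite{ADY}, and
Theorem~\ref{th:measures} shows which other systems keep this property along
the whole hierarchy.

The paper is arranged in the following way. Section~\ref{sec:ess} collects the
known facts which we need, and Section~\ref{sec:pos} contains the
classification of positive solutions. In Section~\ref{sec:sim} we derive the
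linear equations of the simultaneous approximation problem, turn them into
inequalities, and deduce the convergence theorem. Section~\ref{sec:mop} deals
with multiple orthogonal polynomials. We end with the questions which remain
open.

\section{Essentials of Hermite--Pad\'{e} tables and P\'olya frequency series}
\label{sec:ess}
This Section fixes the notation and recalls the classical case of two series.

\subsection{The Hirota system and the Paszkowski constraint}
Let $m\geq 2$, and let $f_1,\dots,f_m$ be real formal power series with
constant term $1$. For $\bn\in\BN_0^m$ we write $N=|\bn|=n_1+\dots+n_m$, and we
consider the list of $N$ series
\begin{equation*}
V_\bn=(f_1,xf_1,\dots,x^{n_1-1}f_1,\;\dots,\;f_m,xf_m,\dots,x^{n_m-1}f_m).
\end{equation*}
Let $\tau_\bn$ be the determinant whose $k$th column consists of the first $N$
coefficients of the $k$th member of $V_\bn$. We put $\tau_{\mathbf 0}=1$.
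Throughout the paper, terms whose multi-index has a negative component are
omitted.

We call $\tau$ the \emph{table} of the system. The system is \emph{perfect} if
its table has no zeros. In the notation of~\cite{Doliwa-rev} we have
$\tau_\bn=\Delta_{(n_1-1,\dots,n_m-1)}$. Multiplication of all the $f_j$ by one
series with constant term $1$ acts on the columns by a unitriangular matrix,
and so it does not change the table.

\begin{prop}[\cite{Paszkowski,Baker,Doliwa-Siemaszko}] \label{prop:HP}
The table of any system satisfies, for $\bn\in\BN_0^m$ and $i<j<k$, the Hirota
equations
\begin{equation} \label{eq:H}
\tau_{\bn+\be_i+\be_k}\tau_{\bn+\be_j}=
\tau_{\bn+\be_i+\be_j}\tau_{\bn+\be_k}+\tau_{\bn+\be_j+\be_k}\tau_{\bn+\be_i},
\end{equation}
and, for $\bn\neq\mathbf 0$, the Paszkowski constraint
\begin{equation} \label{eq:P}
\tau_\bn^2=\sum_{k=1}^m\tau_{\bn+\be_k}\tau_{\bn-\be_k}.
\end{equation}
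\end{prop}
Both are polynomial identities in the coefficients of the series, and they do
not require perfectness. We refer to \eqref{eq:H}--\eqref{eq:P} as the
\emph{multidimensional discrete Toda equations}. They are invariant under
$\tau_\bn\mapsto\lambda_0\lambda_1^{n_1}\cdots\lambda_m^{n_m}\tau_\bn$.
Therefore a positive solution can always be \emph{normalized} by
$\tau_{\mathbf 0}=\tau_{\be_1}=\dots=\tau_{\be_m}=1$.

\subsection{P\'olya frequency series and positive Pad\'e tables}
Denote by $[x^l]g$ the coefficient of $x^l$ in $g$. A series $g$ with $g(0)=1$
is a \emph{P\'olya frequency series} if all minors of its Toeplitz matrix
$([x^{i-l}]g)_{i,l\geq0}$ are non-negative. By the theorem of Aissen,
Schoenberg, Whitney and Edrei~\cite{ASW,Edrei}, found also by
Thoma~\cite{Thoma}, this happens if and only if
\begin{equation} \label{eq:ET}
g(x)=e^{\gamma x}\prod_{i\geq1}\frac{1+\beta_ix}{1-\alpha_ix},\qquad
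\gamma,\alpha_i,\beta_i\geq0,\quad\sum_{i\geq1}(\alpha_i+\beta_i)<\infty .
\end{equation}
We take both sequences non-increasing. Let $\cP$ be the set of
\emph{non-rational} functions \eqref{eq:ET}. Each $g\in\cP$ is analytic and
positive on the interval $I_g=(-1/\beta_1,1/\alpha_1)$, where $1/0=\infty$.

The class $\cP$ has two symmetries. For $z\in I_g$ the \emph{translation}
$g(z+x)/g(z)$ belongs to $\cP$ and has the parameters
\begin{equation} \label{eq:transl}
\gamma,\qquad\frac{\alpha_i}{1-\alpha_iz},\qquad\frac{\beta_i}{1+\beta_iz}.
\end{equation}
The \emph{reflection} $1/g(-x)$ belongs to $\cP$ as well, with the $\alpha_i$
and $\beta_i$ interchanged.

The following fact is classical, and we recall its proof.
\begin{prop} \label{prop:two}
The table of the pair $(1,g)$ is positive if and only if $g\in\cP$.
\end{prop}
\begin{proof}
The entry $\tau_{(a,b)}$ is the minor of the Toeplitz matrix of $g$ in rows
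$a,\dots,a+b-1$ and columns $0,\dots,b-1$. By Cryer's
criterion~\cite{Cryer,Pinkus}, if all minors of a lower triangular matrix in
consecutive rows and initial columns are positive, then all its minors are
non-negative. Hence a positive table forces \eqref{eq:ET}. A rational $g$ is
excluded, because it makes $V_{(a,b)}$ linearly dependent for large $a$ and
$b$.

Conversely, let $g\in\cP$. By the Cauchy--Binet formula $\tau_{(a,b)}$ does not
increase when factors are deleted from \eqref{eq:ET}. We may keep only
$e^{\gamma x}$, or only $b$ factors of the denominator, or only $a$ factors of
the numerator. This gives the lower bounds
\begin{equation*}
\gamma^{ab}\prod_{i=0}^{b-1}\frac{i!}{(a+i)!},\qquad
(\alpha_1\cdots\alpha_b)^a,\qquad(\beta_1\cdots\beta_a)^b .
\end{equation*}
One of them is positive since $g$ is not rational.
\end{proof}

\section{Positive solutions of the multidimensional discrete Toda equations}
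\label{sec:pos}
We show that positivity of a solution is decided on $m-1$ of the coordinate
planes, and then we pass from approximation to interpolation.

\subsection{P\'olya chains and the classification theorem}
By the $k$th \emph{consecutive face} of $\BN_0^m$, $1\leq k<m$, we mean the set
of multi-indices $a\be_k+b\be_{k+1}$ with $a,b\in\BN_0$.

\begin{lem} \label{lem:faces}
A real solution of \eqref{eq:H} which is positive on the consecutive faces is
positive on $\BN_0^m$. If two solutions of \eqref{eq:H} agree on these faces,
and one of them has no zeros, then they coincide.
\end{lem}
\begin{proof}
Suppose that $\bn$ lies on no consecutive face, and let $n_i$ and $n_k$ be its
first and last non-zero components. There is $j$ with $i<j<k$, and
\eqref{eq:H} at the point $\bn-\be_i-\be_k$ reads
\begin{equation*}
\tau_\bn\,\tau_{\bn-\be_i+\be_j-\be_k}=
\tau_{\bn+\be_j-\be_k}\tau_{\bn-\be_i}+\tau_{\bn-\be_i+\be_j}\tau_{\bn-\be_k}.
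\end{equation*}
Each of the other five multi-indices has either a smaller width $k-i$, or the
same $i,k$ and a smaller sum $n_i+n_k$. Both claims follow by induction on the
pair $(k-i,\,n_i+n_k)$, ordered lexicographically.
\end{proof}

\begin{defn}
A \emph{P\'olya chain} is a system of the form
\begin{equation} \label{eq:chain}
f_1=1,\qquad f_j=g_1g_2\cdots g_{j-1},\qquad j=2,\dots,m,
\end{equation}
where $g_1,\dots,g_{m-1}\in\cP$.
\end{defn}

\begin{thm} \label{th:class}
Taking the table is a bijection from the set of P\'olya chains onto the set of
normalized positive solutions of \eqref{eq:H}--\eqref{eq:P} on $\BN_0^m$. Its
inverse is given by
\begin{equation} \label{eq:inverse}
g_k(x)=\sum_{a\geq0}\tau_{a\be_k+\be_{k+1}}\,x^a .
\end{equation}
In particular, every P\'olya chain is perfect.
\end{thm}
\begin{proof}
Consider a system \eqref{eq:chain} with arbitrary series $g_k$, $g_k(0)=1$. On
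the $k$th consecutive face its table is that of $(f_k,f_{k+1})$, and hence that
of $(1,g_k)$. This gives \eqref{eq:inverse}, and so the injectivity. For a
P\'olya chain the table is positive by Propositions~\ref{prop:HP}
and~\ref{prop:two} and Lemma~\ref{lem:faces}.

Let now $\tau$ be a normalized positive solution. Define $g_k$ by
\eqref{eq:inverse}, and let $\tau'$ be the table of \eqref{eq:chain}. On the
axes equation \eqref{eq:P} gives $\tau_{a\be_k}=1$. Therefore, on the $k$th
face, $\tau$ and $\tau'$ agree for $b=0$ and $b=1$. On this face \eqref{eq:P}
becomes
\begin{equation*}
\tau_{(a,b+1)}\tau_{(a,b-1)}=\tau_{(a,b)}^2-\tau_{(a+1,b)}\tau_{(a-1,b)},
\qquad b\geq1,
\end{equation*}
so they agree for all $b$. Lemma~\ref{lem:faces} yields $\tau=\tau'$, and
Proposition~\ref{prop:two} yields $g_k\in\cP$.
\end{proof}

\begin{rem}
The choice $g_k=e^{\gamma_kx}$ gives Hermite's system. The choice
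$g_1=\dots=g_{m-1}=g$ shows that the system $(1,g,\dots,g^{m-1})$, used in
algebraic approximation, is perfect for every $g\in\cP$.
\end{rem}

\subsection{Positivity of the interpolation determinants}
For a P\'olya chain let $\gamma_k$ be the exponential parameter of $g_k$, and
put $c_j=\gamma_1+\dots+\gamma_{j-1}$. From now on $\gamma=c_m$, $\alpha_i$ and
$\beta_i$ denote the parameters of $f_m$. They collect the parameters of all
the $g_k$. We put $I=I_{f_m}$ and
\begin{equation} \label{eq:ABF}
A(x)=\prod_{i\geq1}(1-\alpha_ix),\qquad B(x)=\prod_{i\geq1}(1+\beta_ix),\qquad
F_j=Af_j .
\end{equation}
The functions $F_j$ are entire and positive on $I$, with $F_1=A$ and
$F_m=e^{\gamma x}B$.

Let $X=(z_1,\dots,z_N)$ be a list of $|X|=N$ nodes in $I$, where repetitions
are allowed. We write $\omega_X(x)=\prod_i(x-z_i)$, and we denote by $h[X]$ the
divided difference of $h$ at these nodes. For analytic functions
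$h_1,\dots,h_N$ put
\begin{equation*}
\cW^X(h_1,\dots,h_N)=\det\bigl(h_k[z_1,\dots,z_i]\bigr)_{i,k=1}^N,\qquad
\tau^X_\bn=\cW^X(V_\bn).
\end{equation*}
For distinct nodes $\cW^X$ equals $\det(h_k(z_i))/\prod_{i<l}(z_l-z_i)$. It is
continuous and symmetric in the nodes. For $X=(0,\dots,0)$ we recover
$\tau_\bn$. Determinants of this kind solve the non-autonomous Toda equations
of~\cite{Doliwa-NAMTS}.

\begin{prop} \label{prop:ECT}
For a P\'olya chain, $\tau^X_\bn>0$ for all $\bn$ and all $X\in I^{|\bn|}$.
\end{prop}
\begin{proof}
For $X=(z,\dots,z)$ the determinant is the product of $\prod_jf_j(z)^{n_j}$ and
of an entry of the table of the translated chain $f_j(z+x)/f_j(z)$. It is
positive by Theorem~\ref{th:class}. Up to a positive factor it is the Wronskian
of $V_\bn$ at $z$. Every initial segment of $V_\bn$ is a list of the same form,
so all initial Wronskians of $V_\bn$ are positive on $I$. By P\'olya's
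criterion~\cite[Chapter~XI]{KarlinStudden}, a non-trivial combination of the
members of $V_\bn$ then has fewer than $N$ zeros in $I$, counted with
multiplicities. Thus $\tau^X_\bn$ does not vanish on the connected set $I^N$.
\end{proof}

\section{Simultaneous Pad\'{e} approximation and its convergence}
\label{sec:sim}
In this Section $(f_1,\dots,f_m)$ is a P\'olya chain and all nodes lie in $I$.

\subsection{Formulation of the problem and the convergence theorem}
\begin{defn}
Let $\bn\in\BN_0^m$ and $|X|=N+1$. A solution of the \emph{simultaneous Pad\'e
problem} is a non-zero vector of polynomials $(P_1,\dots,P_m)$ such that for
all $i,j$
\begin{equation} \label{eq:problem}
\deg P_j\leq N-n_j,\qquad P_if_j-P_jf_i\equiv0\mod\omega_X .
\end{equation}
\end{defn}
For $\bn\neq\mathbf 0$ and an integer $L\geq1$ put
\begin{equation} \label{eq:eps}
\bar c_\bn=\frac1N\sum_{j=1}^mn_jc_j,\qquad
\eps=\frac{\gamma L}{N}+\sum_{i>L}(\alpha_i+\beta_i).
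\end{equation}

\begin{thm} \label{th:conv}
For a P\'olya chain the problem \eqref{eq:problem} has a solution, unique up to
a factor. For every compact $K\subset I$ and every $\varrho>0$ there are
$C,\eps_0>0$, depending only on the chain, $K$ and $\varrho$, with the
following property. If the nodes lie in $K$, $1\leq L<\min(n_1,n_m)$ and
$\eps\leq\eps_0$, then the solution can be normalized by $P_1(0)=1$, and
\begin{equation} \label{eq:main}
\max_{|x|\leq\varrho}\bigl|P_j(x)-e^{-\bar c_\bn x}F_j(x)\bigr|
\leq C\,(\eps+2^{-N}),\qquad j=1,\dots,m .
\end{equation}
Consequently, as $n_1,n_m\to\infty$, the approximants $P_j/P_1$ tend to $f_j$
locally uniformly in $\BC\setminus\{1/\alpha_1,1/\alpha_2,\dots\}$. The
convergence is uniform with respect to $n_2,\dots,n_{m-1}$ and to the nodes in
$K$.
\end{thm}

The proof occupies the rest of the Section. We show that the coefficients of
$P_m$ depend monotonically on the multi-index, on the nodes, and on the factors
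of the chain. This encloses $P_m$ between two expressions built from Hermite's
polynomials for exponentials. The use of coefficientwise majorants for P\'olya
frequency series goes back to~\cite{ArmsEdrei}.

\subsection{The canonical solution and its linear equations}
Analytic functions modulo $\omega_X$ form an algebra $\cA_X$ of dimension
$|X|$, with the non-degenerate pairing $\langle S,h\rangle_X=(Sh)[X]$. We write
$X,z$ for the list $X$ with the node $z$ added. Notice that
\begin{equation} \label{eq:drop}
\langle S,h\rangle_X=\langle S,(x-z)h\rangle_{X,z}.
\end{equation}
For $|X|=N+1$ define $R^X_\bn\in\cA_X$ by
\begin{equation*}
\langle R^X_\bn,h\rangle_X=\cW^X(V_\bn,h)\qquad\text{for all }h .
\end{equation*}
With $\sigma_j(\bn)=(-1)^{n_{j+1}+\dots+n_m}$ we have
\begin{equation} \label{eq:pair}
\langle R^X_\bn,x^lf_j\rangle_X=0\quad(l<n_j),\qquad
\langle R^X_\bn,x^{n_j}f_j\rangle_X=\sigma_j(\bn)\,\tau^X_{\bn+\be_j}.
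\end{equation}
For $|X|=N$, pairing $R^{X,z}_\bn$ with $\omega_X$ gives its value at the node
$z$,
\begin{equation} \label{eq:value}
R^{X,z}_\bn(z)=\tau^X_\bn>0 .
\end{equation}

Let again $|X|=N+1$, and let $Y^X_{j,\bn}$ be the polynomial of degree at most
$N$ which represents $R^X_\bn f_j$ in $\cA_X$. For a polynomial $Y$ of degree
at most $N$, the conditions $(x^lY)[X]=0$, $l<n_j$, say exactly that
$\deg Y\leq N-n_j$, and then $(x^{n_j}Y)[X]=[x^{N-n_j}]Y$. It follows that the
solutions of \eqref{eq:problem} correspond, through $P_j\equiv Sf_j$, to the
non-zero $S\in\cA_X$ orthogonal to $V_\bn$. By Proposition~\ref{prop:ECT} the
list $V_\bn$ is independent in $\cA_X$, so such $S$ is a multiple of
$R^X_\bn$. Thus $\bY^X_\bn=(Y^X_{1,\bn},\dots,Y^X_{m,\bn})$ is the only
solution up to a factor, which is the first assertion of
Theorem~\ref{th:conv}.

\begin{lem} \label{lem:expand}
Let $|\bk|=|X|$, and let $S\in\cA_X$ satisfy $\langle S,x^lf_j\rangle_X=0$ for
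all $j$ and all $l<k_j-1$. Then
\begin{equation*}
\tau^X_\bk\,S=\sum_{j:\,k_j>0}\sigma_j(\bk)\,
\langle S,x^{k_j-1}f_j\rangle_X\,R^X_{\bk-\be_j}.
\end{equation*}
\end{lem}
\begin{proof}
The list $V_\bk$ is a basis of $\cA_X$. By \eqref{eq:pair} both sides have the
same pairing with each of its members.
\end{proof}

The next equations are the counterparts, for simultaneous approximation, of the
linear problems in~\cite{Doliwa-Siemaszko,Doliwa-NAMTS}, compare
also~\cite{ADMV}. We derive them because their signs are essential below.

\begin{prop}
Let $i<j$. For $|X|=N+1$ we have
\begin{equation} \label{eq:L1}
\tau^X_{\bn+\be_j}\bY^{X,z}_{\bn+\be_i}-\tau^X_{\bn+\be_i}\bY^{X,z}_{\bn+\be_j}
=(x-z)\,\tau^{X,z}_{\bn+\be_i+\be_j}\bY^X_\bn .
\end{equation}
For $|X|=N\geq1$ we have
\begin{gather} \label{eq:Syl}
\tau^{X,z'}_{\bn+\be_j}\tau^{X,z}_{\bn+\be_i}
-\tau^{X,z'}_{\bn+\be_i}\tau^{X,z}_{\bn+\be_j}
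=(z'-z)\,\tau^{X,z,z'}_{\bn+\be_i+\be_j}\tau^X_\bn ,\\
\label{eq:L2}
\tau^X_\bn\,Y^{X,z}_{m,\bn}=
\sum_{k=1}^m\tau^{X,z}_{\bn+\be_k}Y^X_{m,\bn-\be_k}+\kappa\,\omega_X ,
\end{gather}
where $\kappa=0$ if $n_m\geq1$, and
$\kappa=\tau^X_\bn\tau^{X,z}_{\bn+\be_m}$ if $n_m=0$.
\end{prop}
\begin{proof}
By \eqref{eq:value} the element
$\tau^X_{\bn+\be_j}R^{X,z}_{\bn+\be_i}-\tau^X_{\bn+\be_i}R^{X,z}_{\bn+\be_j}$
vanishes at $z$, so it equals $(x-z)S$ with $S\in\cA_X$. By \eqref{eq:drop}
this $S$ is orthogonal to $V_\bn$, and hence it is a multiple of $R^X_\bn$.
Pairing with $x^{n_j}f_j$ shows that the factor is
$\tau^{X,z}_{\bn+\be_i+\be_j}$. Multiplication by $f_1,\dots,f_m$ gives
\eqref{eq:L1}, since both of its sides have degree at most $N+1$.

To get \eqref{eq:Syl}, write \eqref{eq:L1} for the list $X,z'$ and evaluate its
first component at $x=z'$.

Finally, apply Lemma~\ref{lem:expand} with $\bk=\bn$ to the class of
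$R^{X,z}_\bn$ in $\cA_X$. By \eqref{eq:drop} and \eqref{eq:pair},
\begin{equation*}
\tau^X_\bn R^{X,z}_\bn\equiv
\sum_{k=1}^m\tau^{X,z}_{\bn+\be_k}R^X_{\bn-\be_k}\mod\omega_X .
\end{equation*}
After multiplication by $f_m$ this is \eqref{eq:L2} with a constant $\kappa$,
which is read off from the coefficient of $x^N$.
\end{proof}

\subsection{Comparison inequalities}
We write $G\preceq H$ if all Taylor coefficients of $H-G$ at the origin are
non-negative. When the largest node of $X$ is $0$ we put
\begin{equation*}
\Pi^X_\bn(x)=Y^X_{m,\bn}(x)/Y^X_{m,\bn}(0),
\end{equation*}
where the denominator is positive by \eqref{eq:value}.

\begin{lem} \label{lem:mono}
Let all nodes be non-positive. Then $Y^X_{m,\bn}\succeq0$. If moreover
$0\in X$, then
\begin{align} \label{eq:mono-index}
\Pi^X_{\bk-\be_i}&\preceq\Pi^X_{\bk-\be_j}
&&\text{for } i<j,\quad k_i,k_j\geq1,\quad|\bk|=|X|,\\
\label{eq:mono-node}
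\Pi^{X,z}_\bn&\preceq\Pi^{X,z'}_\bn
&&\text{for } z<z'\leq0,\quad n_m\geq1,\quad|\bn|=|X| .
\end{align}
\end{lem}
\begin{proof}
For $\bn=\mathbf 0$ the polynomial $Y^X_{m,\bn}$ is a positive constant. Since
$\omega_X\succeq0$, the first claim follows from \eqref{eq:L2} by induction on
$N$.

Next use the last component of \eqref{eq:L1} with $\bn=\bk-\be_i-\be_j$, taking
the node $0$ as $z$. By \eqref{eq:value} its left side is a positive multiple
of $\Pi^X_{\bk-\be_j}-\Pi^X_{\bk-\be_i}$. Its right side is $\succeq0$, which
proves \eqref{eq:mono-index}.

For $n_m\geq1$ equation \eqref{eq:L2} takes the form
\begin{equation*}
\Pi^{X,z}_\bn=\sum_{k:\,n_k>0}w_k(z)\,\Pi^X_{\bn-\be_k},
\end{equation*}
where the weights $w_k(z)$ are positive, have sum $1$, and are proportional to
$\tau^{X,z}_{\bn+\be_k}Y^X_{m,\bn-\be_k}(0)$. By \eqref{eq:Syl} the ratio
$w_k(z')/w_k(z)$ increases with $k$. Let $l$ be the first index at which this
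ratio is at least $1$. Then
\begin{equation*}
\Pi^{X,z'}_\bn-\Pi^{X,z}_\bn=\sum_{k:\,n_k>0}\bigl(w_k(z')-w_k(z)\bigr)
\bigl(\Pi^X_{\bn-\be_k}-\Pi^X_{\bn-\be_l}\bigr).
\end{equation*}
By \eqref{eq:mono-index} the two factors of each term have the same sign, and
\eqref{eq:mono-node} follows.
\end{proof}

When all nodes are at the origin we omit the superscript $X$. In this case we
study the effect of inserting one factor into the chain. The identities used
for this are of Christoffel type, compare~\cite{ADMV,KV}. Put
$\bd=\be_1-\be_m$.

\begin{lem} \label{lem:factor}
Let $h=1+\beta x$ or $h=(1-\alpha x)^{-1}$, where $\alpha,\beta\geq0$. Let
$\hat f$ be the chain obtained from $f$ by replacing one $g_k$ by $hg_k$, and
let $\hat\Pi_\bn$ be its polynomials. Then
\begin{equation} \label{eq:small}
\Pi_\bn\preceq\hat\Pi_\bn\preceq h\,\Pi_\bn .
\end{equation}
Moreover,
\begin{align} \label{eq:large-b}
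h\,\Pi_{\bn-\bd}&\preceq\hat\Pi_\bn
&&\text{if } h=1+\beta x\text{ and } n_1\geq1,\\
\label{eq:large-a}
\hat\Pi_\bn&\preceq\Pi_{\bn+\bd}
&&\text{if } h=(1-\alpha x)^{-1}\text{ and } n_m\geq1 .
\end{align}
\end{lem}
\begin{proof}
A common factor of the $f_j$ with constant term $1$ divides $R_\bn$, and it
changes neither $\tau_\bn$ nor $\bY_\bn$. So we may drop the condition
$f_1=1$. Consider two chains $f$ and $\tilde f$ such that
$\tilde f_j=(1+tx)f_j$ for $j$ in a set $J$, and $\tilde f_j=f_j$ otherwise.
Put $\chi=\tilde f_m/f_m$. We claim that modulo $x^{N+1}$, for any
$i\notin J$,
\begin{align} \label{eq:C1}
\tilde\tau_\bn R_\bn-\tau_\bn\tilde R_\bn
&\equiv tx\sum_{j\in J}\tau_{\bn+\be_j}\tilde R_{\bn-\be_j},\\
\label{eq:C2}
\tilde\tau_{\bn+\be_i}R_\bn
&\equiv\tau_{\bn+\be_i}\tilde R_\bn
+t\sum_{j\in J}\sgn(j-i)\,\tau_{\bn+\be_j}\tilde R_{\bn+\be_i-\be_j}.
\end{align}
Indeed, by \eqref{eq:pair} the pairing of $R_\bn$ with $x^l\tilde f_j$,
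$l<n_j$, vanishes unless $j\in J$ and $l=n_j-1$. In that case it equals
$t\,\sigma_j(\bn)\tau_{\bn+\be_j}$. The left side of \eqref{eq:C1} has the form
$xS$, and Lemma~\ref{lem:expand} for the chain $\tilde f$ and $\bk=\bn$ gives
\eqref{eq:C1}. The same Lemma with $S=R_\bn$ and $\bk=\bn+\be_i$ gives
\eqref{eq:C2}, because $\sigma_j(\bn+\be_i)\sigma_j(\bn)$ is $-1$ for $j<i$
and $1$ for $j\geq i$.

Multiply \eqref{eq:C1} by $\tilde f_m$. We find that, modulo $x^{N+1}$, the
difference $\chi\Pi_\bn-\tilde\Pi_\bn$ is $t$ times a polynomial with
non-negative coefficients. We use this in four ways, with
$J_-=\{1,\dots,k\}$ and $J_+=\{k+1,\dots,m\}$:
\begin{equation*}
\begin{array}{c|c|c|c|l}
h&\text{pair of chains}&J&t&\text{result modulo }x^{N+1}\\ \hline
1+\beta x&(\hat f,f)&J_-&\beta&\Pi_\bn\preceq\hat\Pi_\bn\\
1+\beta x&(f,\hat f)&J_+&\beta&\hat\Pi_\bn\preceq h\Pi_\bn\\
(1-\alpha x)^{-1}&(f,\hat f)&J_-&-\alpha&\Pi_\bn\preceq\hat\Pi_\bn\\
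(1-\alpha x)^{-1}&(\hat f,f)&J_+&-\alpha&h^{-1}\hat\Pi_\bn\preceq\Pi_\bn
\end{array}
\end{equation*}
Multiplying the last result by $h\succeq0$ we obtain \eqref{eq:small} up to
degree $N$. In higher degrees \eqref{eq:small} is trivial.

For $h=1+\beta x$ take in \eqref{eq:C2} $\tilde f=\hat f$, $J=J_+$, $t=\beta$
and $i=1$. Replace there $\bn$ by $\bn-\bd$, and multiply by $\hat f_m$. Then
$h\Pi_{\bn-\bd}$, whose degree is at most $N$, becomes a combination of the
polynomials $\hat\Pi_{\bn+\be_m-\be_j}$ with non-negative weights. Evaluation
at $0$ shows that the weights have sum $1$. By \eqref{eq:mono-index} each of
these polynomials is $\preceq\hat\Pi_\bn$, which proves \eqref{eq:large-b}.

For $h=(1-\alpha x)^{-1}$ take $\tilde f=\hat f$, $J=J_-$, $t=-\alpha$ and
$i=m$, and replace $\bn$ by $\bn+\bd$. Again $t\sgn(j-i)\geq0$ on $J$, so
$\Pi_{\bn+\bd}$ is a convex combination of the polynomials
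$\hat\Pi_{\bn+\be_1-\be_j}$. Each of them is $\succeq\hat\Pi_\bn$, which proves
\eqref{eq:large-a}.
\end{proof}

\begin{comment}
Inequality \eqref{eq:small} is efficient when the parameter of $h$ is small.
Inequalities \eqref{eq:large-b} and \eqref{eq:large-a} say that a factor of any
size costs at most one step on the lattice. The two terms of $\eps$ come from
these two ways of removing a factor.
\end{comment}

\subsection{Approximation at one point}
We write $T_j=e^{-\bar c_\bn x}F_j$ and $\delta=\gamma-\bar c_\bn$, so that
$T_m=e^{\delta x}B$.

We begin with Hermite's polynomials. Let $d_1,\dots,d_N$ be the list in which
$\gamma-c_j$ occurs $n_j$ times. Its members lie in $[0,\gamma]$ and have mean
$\delta$. Let $M_l$ be the mean of the products $d_{i_1}\cdots d_{i_l}$ over
$l$-tuples of distinct indices, with $M_0=1$ and $M_l=0$ for $l>N$. Put
\begin{equation*}
E_\bn(x)=\sum_{l=0}^NM_l\frac{x^l}{l!},\qquad\text{so that}\qquad
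[x^N](E_\bn h)=\frac1{N!}\Bigl(\prod_{i=1}^N(\partial_x+d_i)\,h\Bigr)(0).
\end{equation*}
The operator on the right annihilates $x^le^{(c_j-\gamma)x}$ for $l<n_j$.
Hence $\Pi_\bn=E_\bn$ for the chain $f_j=e^{c_jx}$ with all $\gamma_k>0$.

Maclaurin's inequality gives $M_l\leq\delta^l$. On the other hand, $\delta^l$
is the mean of the same products over all $l$-tuples, and the proportion of
tuples with a repeated index is at most $\binom l2/N$. So
$\delta^l-M_l\leq\gamma^l\binom l2/N$ for all $l$, that is
\begin{equation} \label{eq:E}
0\preceq e^{\delta x}-E_\bn(x)\preceq\frac{\gamma^2x^2}{2N}\,e^{\gamma x}.
\end{equation}

\begin{prop} \label{prop:one}
Let $1\leq L\leq\min(n_1,n_m)$. For every P\'olya chain
\begin{equation} \label{eq:sandwich}
E_{\bn-L\bd}\prod_{i\leq L}(1+\beta_ix)\;\preceq\;\Pi_\bn\;\preceq\;
E_{\bn+L\bd}\,B\prod_{i>L}(1-\alpha_ix)^{-1}.
\end{equation}
If $\eps\varrho\leq1/2$, then
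\begin{equation} \label{eq:one}
\max_{|x|\leq\varrho}|\Pi_\bn(x)-T_m(x)|\leq
\eps\varrho\Bigl(3+\frac{\gamma\varrho}2\Bigr)e^{\gamma\varrho}B(\varrho).
\end{equation}
\end{prop}
\begin{proof}
Assume first that all $\gamma_k$ are positive and that the chain has finitely
many zeros and poles. We remove the corresponding factors one at a time. Every
intermediate system is a P\'olya chain, and the last one consists of
exponentials. For the lower bound remove $\beta_1,\dots,\beta_L$ by
\eqref{eq:large-b}, and the other factors by the left half of
\eqref{eq:small}. For the upper bound remove $\alpha_1,\dots,\alpha_L$ by
\eqref{eq:large-a}, and the other factors by the right half of
\eqref{eq:small}.

A general chain is a coefficientwise limit of such chains, obtained by
truncating the products and slightly increasing the $\gamma_k$. Since
$\tau_\bn>0$ at the limit, $\Pi_\bn$ is continuous there. The polynomials
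$E_{\bn\pm L\bd}$ depend polynomially on the $c_j$. Thus \eqref{eq:sandwich}
holds in general.

The shift of $\bn$ by $\pm L\bd$ changes $\delta$ by $\pm\gamma L/N$. Let $G_-$
be the left side of \eqref{eq:sandwich}, and let
\begin{equation*}
G_+=T_m\,e^{\gamma Lx/N}\prod_{i>L}(1-\alpha_ix)^{-1}.
\end{equation*}
By \eqref{eq:E} and \eqref{eq:sandwich}, both $\Pi_\bn$ and $T_m$ lie between
$G_-$ and $G_+$ in the order $\preceq$. So the left side of \eqref{eq:one} is
at most $G_+(\varrho)-G_-(\varrho)$. Using \eqref{eq:E} and
$\gamma/N\leq\eps$ we obtain
\begin{align*}
G_+(\varrho)&\leq\frac{T_m(\varrho)}{1-\eps\varrho}
\leq(1+2\eps\varrho)\,T_m(\varrho),\\
G_-(\varrho)&\geq(1-\eps\varrho)\,T_m(\varrho)
-\tfrac12\,\eps\gamma\varrho^2e^{\gamma\varrho}B(\varrho).
\end{align*}
It remains to notice that $T_m(\varrho)\leq e^{\gamma\varrho}B(\varrho)$.
\end{proof}

\subsection{Proof of the convergence theorem}
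Below, every estimate $O(\cdot)$ holds on any fixed disc once $\eps$ is small
enough. Its constant, and the bound on $\eps$, depend only on the chain, on $K$
and on the disc. Since $0\leq\bar c_\bn\leq\gamma$, the functions $T_j$ are
uniformly bounded on discs, and uniformly bounded away from zero on $K$.

We say that a function $G$ is \emph{close} to $T_j$ if
$G=\lambda\,(T_j+O(\eps))$ with a constant $\lambda>0$. In that case
\begin{equation} \label{eq:close}
G(x)/G(q)=T_j(x)/T_j(q)+O(\eps),\qquad q\in K .
\end{equation}
A positive combination of functions close to $T_j$ is close to $T_j$.

\smallskip\noindent
\emph{Step 1: coinciding nodes.}
Let $z\in K$, and let $\bk$ be $\bn$ or one of the multi-indices $\bn-\be_j$ in
the orthant. Apply Proposition~\ref{prop:one} to $\bk$ and to the chain
translated to $z$. This is allowed because $L\leq\min(k_1,k_m)$. By
\eqref{eq:transl} the translation preserves the order of the parameters and
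multiplies them by factors which are bounded uniformly in $z\in K$. Moreover
$|\bk|\geq N/2$ and $|\bar c_\bk-\bar c_\bn|\leq2\gamma/N\leq2\eps$. It follows
that $Y^{(z,\dots,z)}_{m,\bk}$ is close to $T_m$.

\smallskip\noindent
\emph{Step 2: the last component.}
Let $p$ and $q$ be the smallest and the largest node of $X$. Consider the lists
$X_-=(p,\dots,p,q)$ and $X_+=(q,\dots,q)$ of length $N+1$. By Step~1 the
polynomial $Y^{X_+}_{m,\bn}$ is close to $T_m$. So is $Y^{X_-}_{m,\bn}$, since
by \eqref{eq:L2} it is a positive combination of the polynomials
$Y^{(p,\dots,p)}_{m,\bn-\be_k}$.

Move the origin to $q$. Keep one node there, and move the others one at a time.
Then \eqref{eq:mono-node} gives
\begin{equation*}
\Pi^{X_-}_\bn\preceq\Pi^X_\bn\preceq\Pi^{X_+}_\bn .
\end{equation*}
On a disc centred at the new origin, $|\Pi^{X_+}_\bn-\Pi^X_\bn|$ is therefore
bounded by the value of $\Pi^{X_+}_\bn-\Pi^{X_-}_\bn$ at the rightmost point of
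the disc. By \eqref{eq:close} this value is $O(\eps)$. In the original variable
we get $Y^X_{m,\bn}=\lambda_m(T_m+O(\eps))$ with $\lambda_m>0$.

\smallskip\noindent
\emph{Step 3: the first component.}
The system $f_{m+1-j}(-x)/f_m(-x)$, $j=1,\dots,m$, is the P\'olya chain built
from the reflections of $g_{m-1},\dots,g_1$. The vector
$(Y^X_{m,\bn}(-x),\dots,Y^X_{1,\bn}(-x))$ solves its problem
\eqref{eq:problem} for the reversed multi-index and the nodes $-X$. This
operation preserves $\eps$, replaces $B(x)$ by $A(-x)$, and replaces $\delta$
by $\bar c_\bn$. So Step~2 gives $Y^X_{1,\bn}=\lambda_1(T_1+O(\eps))$ with
$\lambda_1\neq0$.

At any node we have $Y^X_{1,\bn}/T_1=Y^X_{m,\bn}/T_m$, and hence
$\lambda_m/\lambda_1=1+O(\eps)$. Also
$Y^X_{1,\bn}(0)=\lambda_1(1+O(\eps))\neq0$. The polynomials
$P_j=Y^X_{j,\bn}/Y^X_{1,\bn}(0)$ therefore satisfy
\begin{equation} \label{eq:ends}
P_1=T_1+O(\eps),\qquad P_m=T_m+O(\eps).
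\end{equation}

\smallskip\noindent
\emph{Step 4: the remaining components.}
The zeros of $F_1$ are positive and those of $F_m$ are negative. Two entire
functions without common zeros generate the unit ideal~\cite{Helmer}, so there
are entire $U_1,U_m$ with $U_1F_1+U_mF_m=1$. Put $H=U_1P_1+U_mP_m$. By
\eqref{eq:ends} we have $H=e^{-\bar c_\bn x}+O(\eps)$, and so
$F_jH=T_j+O(\eps)$. By \eqref{eq:problem},
\begin{equation*}
F_jH\equiv(U_1F_1+U_mF_m)P_j=P_j\mod\omega_X .
\end{equation*}
Thus $P_j$ is the polynomial which interpolates the entire function $F_jH$ at
$X$. Enlarge $\varrho$ so that $K\subset[-\varrho,\varrho]$. For
$|x|\leq\varrho$ Hermite's remainder formula gives
\begin{equation*}
F_j(x)H(x)-P_j(x)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=5\varrho}
\frac{\omega_X(x)}{\omega_X(\zeta)}\,\frac{F_j(\zeta)H(\zeta)}{\zeta-x}\,d\zeta
=O(2^{-N}).
\end{equation*}
This proves \eqref{eq:main}. To obtain the last assertion of the Theorem take
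$L=\lfloor\sqrt{\min(n_1,n_m)}\rfloor$. Then $\eps\to0$, while $T_j/T_1=f_j$
and $T_1$ vanishes only at the points $1/\alpha_i$. \qed

\begin{rem}
For a chain with finitely many zeros and poles one can keep $L$ fixed, and the
error is $O(1/N)$. This order cannot be improved in general. For exponentials
and nodes at the origin, the coefficient of $x^2$ in $T_m-P_m$ is the variance
of $d_1,\dots,d_N$ divided by $2(N-1)$.

Neither of the conditions $n_1\to\infty$, $n_m\to\infty$ can be omitted. For
$\bn=n_1\be_1+n_m\be_m$ we have $\deg P_1\leq n_m$ and $\deg P_m\leq n_1$,
whereas $F_1$ and $F_m$ may have infinitely many zeros.
\end{rem}

\begin{comment}
The Theorem also describes the positive Toda solutions at infinity. Take the
nodes at the origin and put $u_\bn=-P_1'(0)$. By \eqref{eq:L1} this function is
a potential for the fields of the Hirota system,
\begin{equation*}
u_{\bn+\be_j}-u_{\bn+\be_i}=
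\frac{\tau_{\bn+\be_i+\be_j}\tau_\bn}{\tau_{\bn+\be_i}\tau_{\bn+\be_j}},
\qquad i<j .
\end{equation*}
For exponentials $u_\bn=\bar c_\bn$. By Theorem~\ref{th:class} and
\eqref{eq:ends}, \emph{every} normalized positive solution has
$u_\bn=\bar c_\bn+\sum_i\alpha_i+O(\eps)$.
\end{comment}

\section{Multiple orthogonal polynomials and global positive solutions}
\label{sec:mop}
We turn to the continuous-time equations. The same class $\cP$ appears here,
although no smoothness of the measures is assumed.

\subsection{The multidimensional Toda hierarchy}
Let $\mu^{(1)},\dots,\mu^{(r)}$, $r\geq2$, be non-zero finite positive measures
with compact supports on the real line. For $\bs\in\BN_0^r$ let $D_\bs$ be the
determinant with entries $\int x^{l+i}d\mu^{(j)}$. Its rows are labelled by the
pairs $(j,l)$, $0\leq l<s_j$, in lexicographic order, and its columns by
$0\leq i<|\bs|$. These determinants satisfy the Hirota equations \eqref{eq:H},
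see~\cite{ADMV,Doliwa-rev}.

The system of measures is \emph{perfect} if no $D_\bs$ vanishes. Its monic
multiple orthogonal polynomials then obey~\cite{VanAssche,ADMV}
\begin{equation} \label{eq:nn}
xQ_\bs=Q_{\bs+\be_j}+b^{(j)}_\bs Q_\bs+\sum_{k=1}^ra^{(k)}_\bs Q_{\bs-\be_k},
\qquad a^{(k)}_\bs=\frac{D_{\bs+\be_k}D_{\bs-\be_k}}{D_\bs^2}.
\end{equation}
The hierarchy is induced by the evolution
\begin{equation} \label{eq:flow}
d\mu^{(j)}(x,\bt)=\exp\Bigl(-\sum_{k\geq1}t_kx^k\Bigr)d\mu^{(j)}(x),
\end{equation}
where $\bt$ runs over real sequences with finitely many non-zero terms. As long
as the system stays perfect, the coefficients in \eqref{eq:nn} solve in
$t=t_1$ the multidimensional Toda equations~\cite{ADMV}
\begin{equation*}
\dot a^{(j)}_\bs=a^{(j)}_\bs\bigl(b^{(j)}_{\bs-\be_j}-b^{(j)}_\bs\bigr),\qquad
\dot b^{(j)}_\bs=\sum_{k=1}^r\bigl(a^{(k)}_\bs-a^{(k)}_{\bs+\be_j}\bigr).
\end{equation*}
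For a single measure with infinite support, perfectness and positivity of the
coefficients $a_s$ hold at all times. For $r\geq2$ they are strong
restrictions.

\subsection{Classification of the measures}
\begin{defn}
An ordered pair of measures $(\mu,\nu)$ is an \emph{Angelesco pair} if
$\max\supp\mu\leq\min\supp\nu$. It is a \emph{P\'olya pair} if
\begin{equation*}
d\nu(x)=C\,g(x-x_0)\,d\mu(x)
\end{equation*}
for some $C>0$, real $x_0$ and $g\in\cP$ such that $\mu$ is concentrated on
$x_0+I_g$.
\end{defn}

\begin{thm} \label{th:measures}
For compactly supported measures without atoms the following conditions are
equivalent.
\begin{enumerate}
\item[(i)] The system \eqref{eq:flow} is perfect for every $\bt$, and at
$\bt=\mathbf 0$ we have $a^{(j)}_\bs>0$ whenever $s_j\geq1$.
\item[(ii)] After a renumbering of the measures, $D_\bs(\bt)>0$ for all $\bs$
and $\bt$.
\item[(iii)] After a renumbering of the measures, each pair
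$(\mu^{(k)},\mu^{(k+1)})$ is an Angelesco pair or a P\'olya pair.
\end{enumerate}
\end{thm}

We need a version, for an arbitrary set, of Bernstein's theorem on absolutely
monotone functions~\cite{Bernstein}. The proof follows his argument.

\begin{lem} \label{lem:Bern}
Let $\Sigma\subset(p,q)$ accumulate at $p$ and at $q$. Suppose that all divided
differences, of all orders $l\geq0$, of a function $G$ at distinct points of
$\Sigma$ are non-negative. Then $G$ is the restriction of a series
$\sum_lG_l(x-p)^l$ with $G_l\geq0$, convergent on $(p,q)$.
\end{lem}
\begin{proof}
Each divided difference is non-decreasing in each node, because those of the
next order are non-negative. Choose $y_1>y_2>\dots$ in $\Sigma$, tending to
$p$. As $i\to\infty$, the numbers $G[y_i,\dots,y_{i+l}]$ decrease to a limit
$G_l\geq0$. Newton's formula gives in the limit, for $y\in\Sigma$,
\begin{equation*}
G(y)=\sum_{l<n}G_l(y-p)^l+\theta_n(y)(y-p)^n,
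\end{equation*}
where $\theta_n(y)=\lim_iG[y_i,\dots,y_{i+n-1},y]$ is non-negative and
non-decreasing in $y$. Take $y'>y$ in $\Sigma$. Then
$\theta_n(y)\leq\theta_n(y')\leq G(y')(y'-p)^{-n}$, so the remainder at $y$
tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:measures}]
For a pair $(\mu,\nu)$ of the measures we denote its determinants by
$D_{a,b}$. The Hankel determinants $D_{a,0}$ and $D_{0,b}$ are positive.

\smallskip\noindent
(i)$\Leftrightarrow$(ii). Condition (i) does not depend on the numbering, and
it follows from (ii) by \eqref{eq:nn}. Assume (i). The determinant $D_{1,1}$ is
a positive multiple of the mean of $\nu$ minus the mean of $\mu$. So the means
are distinct, and we number the measures by increasing mean at
$\bt=\mathbf 0$. By \eqref{eq:nn} the sign of $D_{a,b}$ at $\bt=\mathbf 0$
depends only on the parities of $a$ and $b$. Hence it is positive on every
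consecutive face. Lemma~\ref{lem:faces} gives $D_\bs(\mathbf 0)>0$, and (ii)
follows by continuity in $\bt$.

\smallskip\noindent
(iii)$\Rightarrow$(ii). Write $d\mu=u\,d\lambda$ and $d\nu=v\,d\lambda$ with a
positive measure $\lambda$. Put $N=a+b$ and
\begin{equation*}
(h_1,\dots,h_N)=(u,xu,\dots,x^{a-1}u,\;v,xv,\dots,x^{b-1}v).
\end{equation*}
The Andr\'eief identity reads
\begin{equation} \label{eq:And}
D_{a,b}=\int_{y_1<\dots<y_N}\det\bigl(h_k(y_i)\bigr)\prod_{i<l}(y_l-y_i)\,
d\lambda(y_1)\cdots d\lambda(y_N).
\end{equation}
For an Angelesco pair take $\lambda=\mu+\nu$, with $u$ and $v$ the indicators
of two complementary half-lines. The determinant in \eqref{eq:And} is then a
product of two Vandermonde determinants if exactly $a$ of the points lie on the
left half-line, and it is zero otherwise. For a P\'olya pair take
$\lambda=\mu$. The determinant is then positive by Proposition~\ref{prop:ECT}.
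In both cases $D_{a,b}>0$. Both kinds of pairs are preserved by
\eqref{eq:flow}, so (ii) follows from Lemma~\ref{lem:faces}.

\smallskip\noindent
(ii)$\Rightarrow$(iii). Let $(\mu,\nu)$ be a consecutive pair, and let
$\lambda=\mu+\nu$. The determinants $D_{a,b}$ of $(\phi\mu,\phi\nu)$ are
positive when $\log\phi$ is a polynomial. By the Weierstrass theorem they are
non-negative for all positive continuous $\phi$, and by bounded convergence for
all non-negative step functions $\phi$.

Put $J_\eta(y)=[y-\eta,y+\eta]$. Let $S$ be the set of $y\in\supp\lambda$ at
which the limit
\begin{equation*}
u(y)=\lim_{\eta\to0}\mu(J_\eta(y))/\lambda(J_\eta(y))
\end{equation*}
exists, and let $v=1-u$. By the differentiation theorem for measures, $S$ has
full $\lambda$-measure, $d\mu=u\,d\lambda$ and $d\nu=v\,d\lambda$. Given
$y_1<\dots<y_N$ in $S$, take
$\phi=\sum_i\mathbf 1_{J_\eta(y_i)}/\lambda(J_\eta(y_i))$ and let $\eta\to0$.
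The moment matrix tends to the product of the matrix $(h_k(y_i))$ and a
Vandermonde matrix. Hence for all $a,b$
\begin{equation} \label{eq:point}
\det\bigl(h_k(y_i)\bigr)\geq0,\qquad y_1<\dots<y_N\text{ in }S .
\end{equation}

Let $[p,q]$ be the convex hull of $\supp\mu$, and let $\Sigma$ be the set of
$y\in S\cap(p,q)$ with $u(y)>0$. Since $\mu$ has no atoms, $\Sigma$ has full
$\mu$-measure, is uncountable, and accumulates at $p$ and $q$. For $b=1$
condition \eqref{eq:point} says that $G=v/u$ satisfies the hypothesis of
Lemma~\ref{lem:Bern}. So $G$ extends analytically to $(p,q)$, where it is
either identically zero or everywhere positive.

For $a=b=1$ condition \eqref{eq:point} says that $u$ is non-increasing on $S$.
Thus $u>0$ on $S\cap(-\infty,q)$, and $d\nu=G\,d\mu$ on $(-\infty,q)$. If
$G\equiv0$ we have an Angelesco pair.

Suppose that the pair is not an Angelesco pair. Then $G>0$, and
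$\supp\mu\subset\supp\nu$. The reflection $x\mapsto-x$, combined with the
interchange of the two measures and of $a$ and $b$, multiplies $D_{a,b}$ by
\begin{equation*}
(-1)^{\binom a2+\binom b2+\binom{a+b}2+ab}=1 .
\end{equation*}
So the same argument applies to the reflected pair, and it gives the opposite
inclusion. Hence $d\nu=G\,d\mu$ on the whole line.

Let $W_{a,b}$ be the Wronskian of $1,\dots,x^{a-1},G,\dots,x^{b-1}G$. It does
not vanish identically on $(p,q)$. Otherwise these analytic functions would be
linearly dependent, and $D_{a,b}$ would be zero. The zeros of all the
$W_{a,b}$, together with the isolated points of $\Sigma$, therefore form a
countable set. Choose $x_0\in\Sigma$ outside this set. Divide \eqref{eq:point}
by $\prod_iu(y_i)\prod_{i<l}(y_l-y_i)$, and let the $y_i$ tend to $x_0$ within
$\Sigma$. We get $W_{a,b}(x_0)\geq0$, and so $W_{a,b}(x_0)>0$, for all $a,b$.

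This means that for $g(x)=G(x_0+x)/G(x_0)$ the pair $(1,g)$ has a positive
table. By Proposition~\ref{prop:two}, $g\in\cP$. By analytic continuation
$G(x)=G(x_0)g(x-x_0)$ on $(p,q)$. Since $G$ is finite and positive there,
$(p,q)\subset x_0+I_g$, and $(\mu,\nu)$ is a P\'olya pair.
\end{proof}

\begin{rem}
If the supports lie in $[0,\infty)$, then both kinds of pairs are preserved
also by the discrete evolution $x^td\mu^{(j)}$, $t\in\BN_0$. So the systems in
(iii) give global positive solutions of the discrete-time equations
of~\cite{ADMV} as well.
\end{rem}

\begin{rem}
The sign condition in (i) is needed. A Nikishin system remains a Nikishin
system under \eqref{eq:flow}, and so it is perfect at all times~\cite{FL}. But
its relative densities need not be meromorphic in the plane.
\end{rem}

\section{Conclusion}
P\'olya frequency series parametrize the positive solutions of the
multidimensional discrete Toda equations. Together with Angelesco pairs they
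also account for the global positive solutions of the continuous hierarchy
which come from compactly supported measures without atoms. For the discrete
solutions the linear problem gives inequalities strong enough to prove
convergence of the approximants. We mention two directions in which our results
stop short.

\subsection{Complex nodes and approximants of the first kind}
The proof of Theorem~\ref{th:conv} uses the order of the nodes on the interval
$I$. It says nothing about complex nodes, or about real nodes separated by
zeros and poles. For the Hermite--Pad\'e forms of the first kind
Theorem~\ref{th:class} gives normality of all multi-indices, but we have not
determined their asymptotics.

\subsection{Other boundary conditions and other measures}
Lemma~\ref{lem:faces} relies on the boundary of the orthant, so the positive
solutions on the whole lattice $\BZ^m$ require a different method.
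Theorem~\ref{th:measures} does not cover measures with atoms or with unbounded
supports. It also uses all the flows of the hierarchy, and we do not know which
systems stay positive under the first flow alone.

\begin{thebibliography}{99}

\bibitem{ASW}
Aissen, M., Schoenberg, I.J., Whitney, A.M.: On the generating functions of
totally positive sequences I. J. Analyse Math. \textbf{2}, 93--103 (1952)

\bibitem{Aptekarev-exp}
Aptekarev, A.I.: Convergence of rational approximations to a set of exponential
functions. Moscow Univ. Math. Bull. \textbf{36}, no.~1, 81--86 (1981)

\bibitem{ADY}
Aptekarev, A.I., Denisov, S.A., Yattselev, M.L.: Self-adjoint Jacobi matrices
on trees and multiple orthogonal polynomials. Trans. Amer. Math. Soc.
\textbf{373}, 875--917 (2020)

\bibitem{ADMV}
Aptekarev, A.I., Derevyagin, M., Miki, H., Van Assche, W.: Multidimensional
Toda lattices: continuous and discrete time. SIGMA \textbf{12}, 054 (2016)

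\bibitem{ArmsEdrei}
Arms, R.J., Edrei, A.: The Pad\'e tables and continued fractions generated by
totally positive sequences. In: Mathematical Essays Dedicated to
A.J.~Macintyre, pp.~1--21. Ohio University Press, Athens, Ohio (1970)

\bibitem{Baker}
Baker, Jr., G.A., Graves-Morris, P.: Pad\'{e} approximants. Cambridge
University Press, Cambridge (1996)

\bibitem{BSW}
Baratchart, L., Saff, E.B., Wielonsky, F.: Rational interpolation of the
exponential function. Canad. J. Math. \textbf{47}, 1121--1147 (1995)

\bibitem{Bernstein}
Bernstein, S.: Sur les fonctions absolument monotones. Acta Math. \textbf{52},
1--66 (1929)

\bibitem{CHR}
Chung-Halpern, I., Rietsch, K.: Grassmannian quantum cohomology in the infinite
limit and total positivity. arXiv:2606.16983 (2026)

\bibitem{Cryer}
Cryer, C.W.: The $LU$-factorization of totally positive matrices. Linear
Algebra Appl. \textbf{7}, 83--92 (1973)

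\bibitem{DY}
Denisov, S.A., Yattselev, M.L.: On AAA approximants on an interval to
Nevanlinna--Pick functions and P\'olya frequency series. arXiv:2608.24611
(2026)

\bibitem{Doliwa-NAMTS}
Doliwa, A.: Non-autonomous multidimensional Toda system and multiple
interpolation problem. J. Phys. A: Math. Theor. \textbf{55}, 505202 (2022)

\bibitem{Doliwa-rev}
Doliwa, A.: Hermite--Pad\'{e} approximation, multiple orthogonal polynomials,
and multidimensional Toda equations. arXiv:2310.15116 (2023)

\bibitem{Doliwa-Siemaszko}
Doliwa, A., Siemaszko, A.: Hermite--Pad\'{e} approximation and integrability.
J. Approx. Theory \textbf{292}, 105910 (2023)

\bibitem{Edrei}
Edrei, A.: On the generating functions of totally positive sequences II.
J. Analyse Math. \textbf{2}, 104--109 (1952)

\bibitem{FL}
Fidalgo Prieto, U., L\'opez Lagomasino, G.: Nikishin systems are perfect.
Constr. Approx. \textbf{34}, 297--356 (2011)

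\bibitem{Helmer}
Helmer, O.: Divisibility properties of integral functions. Duke Math. J.
\textbf{6}, 345--356 (1940)

\bibitem{Hermite}
Hermite, C.: Sur la fonction exponentielle (1873). Oeuvres~III, 150--181

\bibitem{Hirota-2dT}
Hirota, R.: Nonlinear partial difference equations. II. Discrete-time Toda
equation. J. Phys. Soc. Japan \textbf{43}, 2074--2078 (1977)

\bibitem{Hirota}
Hirota, R.: Discrete analogue of a generalized Toda equation. J. Phys. Soc.
Japan \textbf{50}, 3785--3791 (1981)

\bibitem{KarlinStudden}
Karlin, S., Studden, W.J.: Tchebycheff Systems: With Applications in Analysis
and Statistics. Interscience, New York (1966)

\bibitem{KV}
Kozhan, R., Vaktn\"as, M.: Christoffel transform and multiple orthogonal
polynomials. arXiv:2407.13946 (2024)

\bibitem{Mahler}
Mahler, K.: Perfect systems. Compositio Math. \textbf{19}, 95--166 (1968)

\bibitem{Moser}
Moser, J.: Three integrable Hamiltonian systems connected with isospectral
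deformations. Adv. Math. \textbf{16}, 197--220 (1975)

\bibitem{Paszkowski}
Paszkowski, S.: Recurrence relations in Pad\'{e}--Hermite approximation.
J. Comput. Appl. Math. \textbf{19}, 99--107 (1987)

\bibitem{Pinkus}
Pinkus, A.: Totally Positive Matrices. Cambridge University Press, Cambridge
(2010)

\bibitem{Rietsch}
Rietsch, K.: Totally positive Toeplitz matrices: classical and modern.
arXiv:2509.25163 (2025)

\bibitem{Starovoitov}
Starovoitov, A.P.: Hermite--Pad\'e approximants of the Mittag-Leffler
functions. Trudy Mat. Inst. Steklova \textbf{301}, 241--258 (2018)

\bibitem{Thoma}
Thoma, E.: Die unzerlegbaren, positiv-definiten Klassenfunktionen der
abz\"ahlbar unendlichen, symmetrischen Gruppe. Math. Z. \textbf{85},
40--61 (1964)

\bibitem{Toda}
Toda, M.: Waves in nonlinear lattice. Progr. Theoret. Phys. Suppl. \textbf{45},
174--200 (1970)

\bibitem{VanAssche}
Van Assche, W.: Nearest neighbor recurrence relations for multiple orthogonal
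polynomials. J. Approx. Theory \textbf{163}, 1427--1448 (2011)

\end{thebibliography}
\end{document}
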